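\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amscd,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\cpx}[1]{#1^{\bullet}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\supp}{supp}

\title[Dualizing complex via a trace map]
{Dualizing complex of the face ring \\ of a simplicial poset via a trace map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yanagawa showed that the face ring of a simplicial poset $P$ has a dualizing complex
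built from the polynomial rings attached to the elements of $P$.
We give a short proof. Folding $P$ into a simplex defines a trace map, and
two inductions, each based on the five lemma, show that its adjoint is a quasi-isomorphism.
The argument needs no grading, local cohomology or squarefree modules,
and it also works over $\ZZ$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $P$ is a \emph{simplicial poset}: a finite poset with a least element $\hat 0$,
all of whose intervals $[\hat 0,x]$ are boolean algebras.
Let $y_1,\dots,y_n$ be its atoms, and put $[n]:=\{1,\dots,n\}$.
For $x\in P$ we write
$$\supp x:=\{\, i\in[n]\mid y_i\le x\,\},\qquad \rho(x):=\#\supp x .$$
Then $\supp$ maps $[\hat 0,x]$ isomorphically onto the power set of $\supp x$,
although different elements of $P$ may have the same support.
For $i\in U\subset[n]$, let $\alpha(i,U)$ be the number of elements of $U$ less than $i$.
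When $x$ covers $y$ and $\supp x\setminus\supp y=\{i\}$, we put
$\epsilon(x,y):=(-1)^{\alpha(i,\supp x)}$.

Fix a field $\kk$. The \emph{face ring} $A=A_P$, introduced by Stanley \cite{St91},
is the commutative $\kk$-algebra with generators $t_x$ $(x\in P)$ and relations
\begin{equation}\label{relations}
t_{\hat 0}=1,\qquad t_vt_w=t_{v\wedge w}\sum_{z\in[v\vee w]}t_z\quad (v,w\in P).
\end{equation}
Here $[v\vee w]$ is the set of minimal common upper bounds of $v$ and $w$.
If it is empty, the right side is read as $0$; otherwise the meet $v\wedge w$ exists.
We abbreviate $t_{y_i}$ to $t_i$, set $\p_x:=(t_z\mid z\not\le x)\subset A$,
and denote the identity of $A/\p_x$ by $1_x$.

For a commutative noetherian ring $B$, let $\Db(\Mod B)$ be the bounded derived category
of $B$-modules. An object $\cpx D$ of this category is a \emph{dualizing complex}
if it has finite injective dimension and finitely generated cohomology, and the homothety
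$B\to\RHom_B(\cpx D,\cpx D)$ is an isomorphism (see \cite[Chapter~V, \S2]{Ha}).
Our aim is a simple proof of the following result.

\begin{thm}[Yanagawa {\cite[Theorem~1.1]{Y11}}]\label{main}
For any simplicial poset $P$, define a complex $\cpx I_A$ of modules over $A=A_P$ by
$$I_A^{-i}:=\bigoplus_{\rho(x)=i}A/\p_x,\qquad
\partial(1_x):=\sum_{x\text{ covers }y}\epsilon(x,y)\,1_y .$$
Then $\cpx I_A$ is isomorphic in $\Db(\Mod A)$ to a dualizing complex of $A$.
\end{thm}

The proof in \cite{Y11} uses the $\ZZ^n$-grading of $A$.
It decomposes the localizations of $A$, describes the graded injective modules, and
applies graded local duality to the \v Cech complex.
This exhibits $\cpx I_A$ as the $\NN^n$-graded part of a dualizing complex.
One must then know that there is no cohomology in the remaining degrees, which comes
either from Duval's calculation of local cohomology \cite{Du} or from the theorem on
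Ext modules of squarefree modules in \cite{Y00}.
The recent work of Shibata and Yanagawa \cite{SY1,SY2} builds on this description,
and also passes to $\NN^n$-graded parts of injective modules.

We use none of these steps, nor the standard monomial basis of $A$.
Let $T=\kk[t_1,\dots,t_n]$ be the polynomial ring, and let $\cpx K$ be the complex of
Theorem~\ref{main} for the full simplex on $[n]$.
Take an injective resolution $\iota:\cpx K\to\cpx J$ over $T$.
The map $\supp$ induces a $T$-linear cochain map $\tau:\cpx I_A\to\cpx K$,
which we call the \emph{trace}. The isomorphism of the theorem is
\begin{equation}\label{Phi}
\Phi:\cpx I_A\longrightarrow\Hom_T(A,\cpx J),\qquad \Phi(m)(a):=\iota\tau(am).
\end{equation}
This formula is compatible with passing to order ideals of $P$.
So a Mayer--Vietoris induction reduces the problem to a single simplex,
where we can remove one variable at a time.

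The ingredients have well-known sources.
Complexes of this shape go back to Ishida's work on torus embeddings \cite{I}.
Okazaki and Yanagawa \cite{OY} proved the analogous theorem for cone-wise normal
toric face rings, also working with the dualizing complexes of the individual faces.
The map $\supp$ is the \emph{folding map} of toric topology (see \cite[\S2]{LP}).
Mayer--Vietoris induction is a classical tool for Stanley--Reisner rings
(see \cite[\S5.1]{BH}), and passing from a trace to its adjoint is standard in
duality for finite maps \cite{Ha}.
Duality over $T$ already appears in \cite{Y11}, where it gives the vanishing mentioned above.
Our contribution is to use it, together with the folding map, to construct the
comparison map itself, so that the vanishing is no longer needed.

\section{The proof of Theorem~\ref{main}}
We regard $A$ as an algebra over $T=\kk[t_1,\dots,t_n]$, and set
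$T_U:=T/(t_j\mid j\notin U)$ for $U\subset[n]$.
The structure map induces the familiar isomorphism
\begin{equation}\label{face}
T_{\supp x}\cong A/\p_x,\qquad \prod_{i\in\supp x}t_i\longmapsto t_x .
\end{equation}
Indeed, once we set $t_z=0$ for all $z\not\le x$, the relations left in \eqref{relations} are
$t_{\hat 0}=1$ and $t_vt_w=t_{v\wedge w}t_{v\vee w}$ for $v,w\le x$, with the join taken in
the boolean algebra $[\hat 0,x]$. These say exactly that $t_v=\prod_{i\in\supp v}t_i$ for all $v\le x$.

Let $\cpx C_i$ be the complex $\kk[t_i]\to\kk$ in degrees $-1$ and $0$,
whose differential is evaluation at $0$. Consider the complex of $T$-modules
$\cpx K:=\cpx C_1\otimes_\kk\dots\otimes_\kk\cpx C_n$. Writing $1_V$ for the identity of $T_V$, we have
$$K^{-p}=\bigoplus_{\#V=p}T_V,\qquad
\partial(1_V)=\sum_{i\in V}(-1)^{\alpha(i,V)}\,1_{V\setminus\{i\}} .$$
The summands with $V\subset U$ form a subcomplex $\cpx K_U\cong\bigotimes_{i\in U}\cpx C_i$.
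Over $\kk$, the complex $\cpx C_i$ is the direct sum of $t_i\cpx C_i$, which is $t_i\kk[t_i]$
in degree $-1$, and the contractible complex $\kk\xrightarrow{1}\kk$.
A tensor product with a contractible factor is contractible, so:
\begin{itemize}
\item[(a)] the only cohomology of $\cpx K$ is $H^{-n}(\cpx K)=t_1\cdots t_nT\cong T$;
\item[(b)] for $i\in U$, the complex $\cpx K_U/t_i\cpx K_U$ is acyclic.
\end{itemize}

Since $T$ has finite global dimension, we can fix a quasi-isomorphism
$\iota:\cpx K\to\cpx J$ to a bounded complex of injective $T$-modules.
By (a), $\cpx J\cong T[n]$ in $\Db(\Mod T)$.
The first lemma is the usual construction of a dualizing complex
(cf.\ \cite[Proposition~V.2.4]{Ha}); we recall its proof.

\begin{lem}\label{finite}
If a commutative $T$-algebra $B$ is finitely generated as a $T$-module, then
$\cpx D:=\Hom_T(B,\cpx J)$ is a dualizing complex of $B$.
\end{lem}

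\begin{proof}
The modules $H^i(\cpx D)\cong\Ext_T^{n+i}(B,T)$ are finitely generated.
The adjunction $\Hom^\bullet_B(-,\cpx D)\cong\Hom^\bullet_T(-,\cpx J)$ shows that each $D^i$ is injective over $B$.
It also identifies the homothety with the evaluation map
$M\to\Hom^\bullet_T(\Hom_T(M,\cpx J),\cpx J)$ for $M=B$.
This map is a quasi-isomorphism for $M=T$, since $\cpx J\cong T[n]$.
Taking finite projective resolutions, we get the same for every finitely generated $T$-module $M$.
\end{proof}

Evaluation at $1$ identifies $\Hom_T(T_U,\cpx J)$ with the subcomplex $\cpx J_U\subset\cpx J$
of elements killed by all $t_j$ with $j\notin U$. Note that $\iota(\cpx K_U)\subset\cpx J_U$.

\begin{lem}\label{simplex}
For every $U\subset[n]$, the map $\iota:\cpx K_U\to\cpx J_U$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
This holds for $U=[n]$ by the choice of $\iota$.
Assuming it for $U$, we prove it for $U\setminus\{i\}$, where $i\in U$.
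Consider the commutative diagram
$$\begin{CD}
0 @>>> \cpx K_{U\setminus\{i\}} @>>> \cpx K_U @>{t_i}>> t_i\cpx K_U @>>> 0\\
@. @VV{\iota}V @VV{\iota}V @VV{\iota}V @.\\
0 @>>> \cpx J_{U\setminus\{i\}} @>>> \cpx J_U @>{t_i}>> \cpx J_U @>>> 0.
\end{CD}$$
The top row is exact, because $t_i$ is injective on $T_V$ if $i\in V$, and zero on $T_V$ otherwise.
The bottom row is exact, because it is obtained by applying the exact functor $\Hom_T(-,\cpx J)$ to
$0\to T_U\xrightarrow{t_i}T_U\to T_{U\setminus\{i\}}\to0$.
The middle vertical map is a quasi-isomorphism by assumption.
The right one is the composite $t_i\cpx K_U\subset\cpx K_U\to\cpx J_U$, hence a quasi-isomorphism by (b).
By the five lemma, so is the left one.
\end{proof}

By an \emph{order ideal} we mean a nonempty subset $Q\subset P$ such that $y\le x\in Q$ implies $y\in Q$.
For such $Q$, put $\fa_Q:=(t_z\mid z\notin Q)\subset A$ and $A_Q:=A/\fa_Q$.

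\begin{lem}\label{glue}
Let $x\ne\hat 0$ be a maximal element of an order ideal $Q$, and set
$Q_1:=[\hat 0,x]$, $Q_2:=Q\setminus\{x\}$ and $Q_0:=Q_1\cap Q_2$.
Then the maps $a\mapsto(a,a)$ and $(a,b)\mapsto a-b$ give an exact sequence
\begin{equation}\label{MV}
0\longrightarrow A_Q\longrightarrow A_{Q_1}\oplus A_{Q_2}\longrightarrow A_{Q_0}\longrightarrow0 .
\end{equation}
\end{lem}

\begin{proof}
The ideals $\fa_{Q_1}=\p_x$ and $\fa_{Q_2}=\fa_Q+(t_x)$ contain $\fa_Q$, and their sum is $\fa_{Q_0}$.
It remains to see that their intersection is $\fa_Q$, that is, that $at_x\in\p_x$ implies $at_x\in\fa_Q$.
By \eqref{face}, $t_x$ is a nonzerodivisor on $A/\p_x$, so $a\in\p_x$.
If $z\not\le x$, then every element of $[x\vee z]$ is strictly greater than $x$, and hence lies outside $Q$.
Thus $t_zt_x\in\fa_Q$ by \eqref{relations}. Since these $t_z$ generate $\p_x$, we get $at_x\in\fa_Q$.
\end{proof}

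\begin{proof}[The proof of Theorem~\ref{main}]
Define the $T$-linear map $\tau:\cpx I_A\to\cpx K$ by $\tau(1_x):=1_{\supp x}$, using \eqref{face}.
It is a cochain map: the elements covered by $x$ correspond bijectively to the sets
$\supp x\setminus\{i\}$ with $i\in\supp x$, and the signs in the two differentials agree.

Set $\cpx D:=\Hom_T(A,\cpx J)$, on which $A$ acts by $(bf)(a)=f(ab)$, and
define $\Phi:\cpx I_A\to\cpx D$ by $\Phi(m)(a):=\iota\tau(am)$.
Then $\Phi$ is $A$-linear. It is a cochain map, because $\iota$, $\tau$ and multiplication by $a$ are.
An order ideal $Q$ determines subcomplexes
$$\cpx I_Q:=\bigoplus_{x\in Q}A/\p_x\ \subset\ \cpx I_A,\qquad
\cpx D_Q:=\Hom_T(A_Q,\cpx J)\ \subset\ \cpx D .$$
Since $\fa_Q$ kills $\cpx I_Q$, the map $\Phi$ restricts to $\Phi_Q:\cpx I_Q\to\cpx D_Q$.
By Lemma~\ref{finite}, the theorem follows from the case $Q=P$ of the next statement.

\medskip
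\noindent{\bf Claim.} $A_Q$ is a finitely generated $T$-module, and $\Phi_Q$ is a quasi-isomorphism.
\medskip

We use induction on $\#Q$. Let $x$ be a maximal element of $Q$.

Suppose that $Q=[\hat 0,x]$, and put $U:=\supp x$.
Then $A_Q=T_U$, the trace $\tau$ identifies $\cpx I_Q$ with $\cpx K_U$, and evaluation at $1$
identifies $\cpx D_Q$ with $\cpx J_U$.
As $\Phi(m)(1)=\iota\tau(m)$, the map $\Phi_Q$ becomes the quasi-isomorphism of Lemma~\ref{simplex}.

Otherwise $x\ne\hat 0$, and the order ideals $Q_0,Q_1,Q_2$ of Lemma~\ref{glue} are smaller than $Q$,
so the claim holds for them. By \eqref{MV}, $A_Q$ embeds in a finitely generated $T$-module,
and is therefore finitely generated. We have a commutative diagram
$$\begin{CD}
0 @>>> \cpx I_{Q_0} @>>> \cpx I_{Q_1}\oplus\cpx I_{Q_2} @>>> \cpx I_Q @>>> 0\\
@. @VV{\Phi_{Q_0}}V @VV{\Phi_{Q_1}\oplus\Phi_{Q_2}}V @VV{\Phi_Q}V @.\\
0 @>>> \cpx D_{Q_0} @>>> \cpx D_{Q_1}\oplus\cpx D_{Q_2} @>>> \cpx D_Q @>>> 0,
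\end{CD}$$
where the maps in each row are $m\mapsto(m,-m)$ and $(m,m')\mapsto m+m'$.
The top row is exact, since $Q=Q_1\cup Q_2$ and $Q_0=Q_1\cap Q_2$.
The bottom row is exact, since it is $\Hom_T(-,\cpx J)$ applied to \eqref{MV}.
By the five lemma, $\Phi_Q$ is a quasi-isomorphism.
\end{proof}

\section{Further discussion}
The dualizing complex $\cpx D$ above has the usual normalization: for $\kk=A/\p_{\hat 0}$, adjunction gives
$\RHom_A(\kk,\cpx D)\cong\RHom_T(\kk,T[n])\cong\kk$.
The applications in \cite{Y11} also use a graded form of Theorem~\ref{main}, which our argument gives as well.
Grade $A$ by $\ZZ^n$, letting $\deg t_x$ be the indicator vector of $\supp x$, and put $\deg 1_x=0$.

\begin{prop}[cf.\ {\cite[\S2]{Y11}}]
In the derived category of $\ZZ^n$-graded $A$-modules, $\cpx I_A$ is isomorphic to the
normalized graded dualizing complex $\RHom_T(A,\omega_T[n])$, where $\omega_T=t_1\cdots t_nT$.
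\end{prop}

\begin{proof}
Choose $\iota:\cpx K\to\cpx J$ to be a bounded injective resolution in the category of
$\ZZ^n$-graded $T$-modules. By (a), $\cpx J\cong\omega_T[n]$.
The functor $\Hom_T(-,\cpx J)$ is exact on finitely generated graded modules and homogeneous maps.
The proofs of Lemma~\ref{simplex} and of the Claim apply it only to such modules and maps,
so they remain valid. Finally, $\Phi$ preserves degrees by \eqref{Phi}.
\end{proof}

Since no Matlis dual was taken, the coefficients need not form a field.

\begin{prop}
Theorem~\ref{main} holds when $\kk$ is any regular noetherian ring of finite Krull dimension,
for instance $\ZZ$.
\end{prop}

\begin{proof}
The ring $T$ is still noetherian of finite global dimension.
The isomorphism \eqref{face}, the splitting of $\cpx C_i$, and the fact that a monomial is a
nonzerodivisor in a polynomial ring hold over any $\kk$.
Section~2 uses nothing else about the coefficients.
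\end{proof}

\begin{rem}
The smallest example that is not a simplicial complex explains the name of $\tau$.
Let $P$ be the face poset of two edges joining the same two vertices. By \eqref{MV},
$$A=\{\,(a,b)\in T\times T\mid a-b\in t_1t_2T\,\},$$
a double cover of $T=\kk[t_1,t_2]$. On the other hand,
$$H^{-2}(\cpx I_A)=\{\,(f,g)\in T\times T\mid f+g\in t_1t_2T\,\},$$
and $\tau(f,g)=f+g$ is the sum over the two sheets.
The map $\Phi$ identifies $H^{-2}(\cpx I_A)$ with $\Hom_T(A,\omega_T)$ through the trace form $af+bg$.
\end{rem}

\end{document}
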